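\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Periodic phases]{Periodic phases of the antiferromagnetic Kac--Ising model with a step potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every temperature and magnetic field, we determine the minimizer of the Gates--Penrose free energy of the antiferromagnetic Ising chain with a step Kac potential. It is unique up to translation. It is constant exactly when the constant is linearly stable, and otherwise it is an explicit periodic elliptic function. The transition is continuous along the whole critical curve. The potential is not reflection positive, and no small parameter is used. We also show that, for the model on $\Z^d$ with this interaction along each axis, the Kac limits of the translation invariant Gibbs measures in the ordered region are mixtures of diagonal stripes.
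\end{abstract}
\maketitle

\section{Introduction}

In this paper we minimize, over all profiles $\rho:\R\to[0,1]$, the mean value of
\begin{equation}\label{DENS}
\cE(\rho;x)=f(\rho(x))-\mu\rho(x)+g\rho(x)\int_0^1\rho(x+r)\,dr .
\end{equation}
Here $f(t)=t\log t+(1-t)\log(1-t)$, $g>0$ and $\mu\in\R$. No periodicity is assumed.

The precise problem is the following. The measurable profiles form a compact metrizable space in the weak-$*$ topology. A \emph{state} is a translation invariant probability measure $\nu$ on this space. We write $\av{\cdot}$ for the average over $\nu$ and over $x\in[0,1]$, and set
\[
F(\nu)=\av{\cE},\qquad F_*=\min_\nu F(\nu).
\]
The minimum exists, because $\av{f(\rho)}$ is lower semicontinuous and the other two terms are continuous. We identify a periodic profile with the uniform measure on its translates.

We prove that there is exactly one minimizing state, and that it is a periodic profile $w$. Define $\rho_0$ and $\varkappa$ by
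\[
f'(\rho_0)+2g\rho_0=\mu,\qquad
\varkappa=\max_{k>0}\Bigl(-\frac{\sin k}{k}\Bigr)=0.2172\ldots .
\]
Then $w$ is the constant $\rho_0$ if and only if
\begin{equation}\label{STAB}
2g\varkappa\,\rho_0(1-\rho_0)\le1 .
\end{equation}

Suppose that (\ref{STAB}) fails. The substitution $\rho\mapsto1-\rho$ replaces $\mu$ by $2g-\mu$ and changes $F$ by a constant, so let $\mu\le g$. Then
\begin{equation}\label{WAVE}
2w-1=\frac1{1-\gamma}\Bigl(\frac{\gamma'}{g\gamma}-\sqrt{A(1)}\Bigr),\qquad
\gamma'^{\,2}=g^2A(\gamma),\quad \gamma''=\tfrac12g^2A'(\gamma),
\end{equation}
where $A(E)=E(E-a_1)(E-a_2)(E-a_3)$, $0<a_1<a_2<a_3\le1$, and the elliptic function $\gamma(x)$ oscillates between $a_1$ and $a_2$. The least period of $w$ is
\begin{equation}\label{PER}
p=\frac2g\int_{a_1}^{a_2}\frac{dE}{|A(E)|^{1/2}},\qquad 1<p<2 .
\end{equation}
To specify the $a_j$, take a real monic quadratic $P$, and in the upper half plane set
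\[
\Theta(E)=\frac g2\int_{a_3}^E\frac{P\,dE}{\sqrt A},\qquad \sqrt A\sim E^2\quad(E\to\infty).
\]
The $a_j$ and $P$ are the unique solution of the five equations
\begin{equation}\label{SYS}
\begin{gathered}
\lim_{E\to\infty}E\Bigl(\partial_E\Theta-\frac g2\Bigr)=\frac12,\qquad
\Theta(a_1)=\Theta(a_2)=i\pi,\qquad \Theta(1)=\frac{g-\mu}2,\\
\int_{a_1}^{a_2}\frac{\re\Theta(E)}{E(1-E)}\,dE=0 .
\end{gathered}
\end{equation}
The minimizer depends continuously on $(g,\mu)$. Hence there is no first order transition and no coexistence of phases. These statements are Theorem \ref{MAIN} and Corollary \ref{CONT}.

We also treat the lattice gas $n\in\{0,1\}^{\Z^d}$ with
\begin{equation}\label{HAM}
\beta\mathcal H=-\mu\sum_zn_z+\frac g{dR}\sum_z\sum_{i=1}^d\sum_{r=1}^Rn_zn_{z+re_i}.
\end{equation}
In the spins $2n_z-1$ this is an Ising antiferromagnet with coupling $g/(4dR)$ and field $(\mu-g)/2$. As $R\to\infty$, every limit of its coarse grained translation invariant Gibbs measures is a mixture of the profiles
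\begin{equation}\label{STRIPE}
w(x_1\pm x_2\pm\cdots\pm x_d+\alpha),\qquad \alpha\ \text{uniform over a period}.
\end{equation}
Thus, for $d\ge2$, stripes which break the cubic symmetry appear in the whole region where (\ref{STAB}) fails.

We recall where the problem comes from. Kirkwood and Monroe \cite{KM} described freezing by periodic solutions of a mean field equation. Gates and Penrose \cite{GP1} proved that the free energy in the Kac limit is the infimum of a functional such as (\ref{DENS}). They showed in \cite{GP3} that the van der Waals--Maxwell theory can fail when the Fourier transform of the potential is sufficiently negative at a nonzero frequency. Periodic order is then expected, and the problem is to prove it. Butt\`a and Lebowitz \cite{BL} proved a second order transition from a uniform to a nonuniform density for a class of such models. Giuliani, Lebowitz and Lieb \cite[Section 1]{GLL1} list \cite{GP3} and \cite{BL} among the cases where periodicity of the minimizers has been argued only heuristically.

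Periodicity on the line has been proved for other functionals, in which a gradient or interface term competes with a repulsion. The repulsion is Coulombic in \cite{Mu,CO} and reflection positive in \cite{GLL1,GLL2}; see also \cite{BEGM}. For stripes in higher dimension see \cite{GS,DR,DKR} and the recent paper \cite{Reg}. The step potential is not completely monotone, hence not reflection positive, and these results do not cover it. We do not know an earlier determination of the minimizers at all temperatures and fields for a Kac--Ising model with a compactly supported potential and a modulated phase. Our result is confined to the step potential and to the limit $R\to\infty$.

Our method starts from the observation that a critical profile of (\ref{DENS}) is a travelling wave of the modified Volterra lattice. It therefore has a Jacobi operator, a conserved function $\Theta(E)$, and commuting B\"acklund transformations. These structures are classical \cite{KvM,W,T}. The spectrum has finitely many gaps, by a monodromy argument which is that of Remling \cite{Rem}. We then apply the B\"acklund transformations with a parameter that varies slowly in space. For a minimizer this cannot lower the free energy, and we show that this forces the last equation of (\ref{SYS}) in every gap. Consequently $\partial_E\Theta$ has two zeros in each gap. With $N$ gaps it has at most $N+1$ zeros, so $N\le1$. The computation is in the spirit of the spectrality property of Kuznetsov and Sklyanin \cite{KS}, and the use of minimizing invariant measures follows Mather \cite{Ma}.

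The constant profile shows how the critical curve enters. With $c=\rho_0(1-\rho_0)$, its spectrum is parametrized by $E=4c\cos^2\phi$, and there
\[
\im\Theta=\phi+gc\sin2\phi .
\]
The condition (\ref{STAB}) says exactly that $\im\Theta\le\pi$. We prove this bound for every minimizer. Uniqueness then follows by the usual energy argument for constrained equilibrium measures, see \cite{DS}.

In Section 2 we construct $\Theta$, in Section 3 we bound the number of gaps, and in Section 4 we find the minimizer. Section 5 treats (\ref{HAM}). All the facts about the Volterra lattice that we use are proved below.

\section{Critical profiles and the spectral function}

In Sections 2--4 we assume $\mu\le g$. For a function $v$ of $x$ we write
\[
v_\pm(x)=v(x\pm1),\qquad Jv(x)=\int_{x-1}^{x+1}v,\qquad v'=\partial_xv .
\]
Logarithms are principal.

\begin{dfn}
We denote by $\cS$ the set of solutions $\rho:\R\to(0,1)$ of
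\begin{equation}\label{EL}
f'(\rho)+gJ\rho=\mu .
\end{equation}
\end{dfn}

The elements of $\cS$ are uniformly bounded away from $0$ and $1$, and each of their derivatives is uniformly bounded. Hence $\cS$ is compact for locally uniform convergence, which agrees on $\cS$ with weak-$*$ convergence.

\begin{lem}\label{SUPP}
Every minimizing state is supported on $\cS$.
\end{lem}
\begin{proof}
Set $h=\mu-gJ\rho$ and $\hat\rho=(1+e^{-h})^{-1}$. The value $\hat\rho$ is the unique minimum point of $f(t)-ht$. If we replace $\rho$ by $(1-\ep)\rho+\ep\hat\rho$, then by convexity of $f$ the change of $F$ is at most
\[
-\ep\av{f(\rho)-h\rho-f(\hat\rho)+h\hat\rho}+O(\ep^2).
\]
Therefore $\rho=\hat\rho$ almost surely.
\end{proof}

Fix $\rho\in\cS$ and set $c=\rho(1-\rho_+)$. Differentiating (\ref{EL}), we obtain
\begin{equation}\label{VOL}
\rho'=g\rho(1-\rho)(\rho_--\rho_+),\qquad c'=gc(c_--c_+).
\end{equation}

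\begin{dfn}
Let $E\ne0$. A \emph{solution at $E$} is a function $v:\R\to\C$ such that
\begin{gather}
Ev(1-v_+)=c,\label{R1}\\
v'=g\bigl(c+(c_--c-E)v+Ev^2\bigr).\label{R2}
\end{gather}
\end{dfn}

Given (\ref{R1}), the equation (\ref{R2}) is equivalent to each of
\begin{equation}\label{R3}
v'=gEv(1-v)(v_--v_+),\qquad v'/v=g\bigl(c_--c+E(v-v_+)\bigr).
\end{equation}
Suppose that a solution takes its values in $(0,1)$, or in one of the half planes $\pm\im v>0$. By the first equation of (\ref{R3}),
\begin{equation}\label{TH}
\theta[v]=\frac12\log\frac{1-v}v+\frac{gE}2(1-Jv)
\end{equation}
is independent of $x$. The profile $\rho$ is a solution at $E=1$, and (\ref{EL}) reads $\theta[\rho]=(g-\mu)/2$.

Let $H=H_x$ be the Jacobi matrix on $\ell^2(\Z)$ with zero diagonal and $H_{j,j+1}=\sqrt{c(x+j)}$. We have $\|H\|\le1$, because
\[
2\sqrt{c(x+j)}\,|\psi_j\psi_{j+1}|\le\rho(x+j)|\psi_j|^2+(1-\rho(x+j+1))|\psi_{j+1}|^2 .
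\]
Let $H_>$ and $H_<$ be its restrictions to $j>0$ and $j<0$. For $E\notin[0,1]$ define $s$, $s^*$ and $G$ by
\begin{gather*}
s=c\,(E-H_>^2)^{-1}_{1,1},\qquad 1-s^*=c_-\,(E-H_<^2)^{-1}_{-1,-1},\qquad
G=(E-H^2)^{-1}_{0,0}.
\end{gather*}
These functions are holomorphic in $E$, also at $\infty$. They are smooth in $x$ and jointly continuous in $(\rho,x,E)$. By the spectral theorem,
\begin{equation}\label{SIGN}
\im s<0,\quad\im(Es)<0,\quad\im s^*>0,\quad\im(Es^*)>0\qquad(\im E>0),
\end{equation}
and the signs are reversed for $\im E<0$. For $E<0$ both $s$ and $1-s^*$ are negative. On $(1,\infty)$ the function $s$ is positive and strictly decreasing in $E$.

\begin{lem}\label{WEYL}
The functions $s$ and $s^*$ are solutions at $E$, and $1/G=E(s^*-s)$. For $E>1$ we have $0<s<Es<\rho$.
\end{lem}
\begin{proof}
A Jacobi matrix $K$ with zero diagonal satisfies $(\lambda-K)^{-1}_{jj}=\lambda(\lambda^2-K^2)^{-1}_{jj}$. Hence the Schur complement formula gives (\ref{R1}) for $s$ and $s^*$, and also the formula for $G$.

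Let $v=s$ or $s^*$, and set $b=v'/(v(1-v))-gE(v_--v_+)$. The logarithmic derivative of (\ref{R1}), together with (\ref{VOL}), gives $(1-v)b=v_+b_+$. For large $E$ the function $b$ is bounded in $x$, and $|s|,|1-s^*|\le1/3$. So $b=0$, and (\ref{R2}) holds for all $E\notin[0,1]$ by analytic continuation.

Let $E>1$. The finite truncations of $H_>$ show that $s$ is the limit of the iteration $v\mapsto c/(E(1-v_+))$ started at $0$. This iteration preserves $0\le v\le\rho/E$. Thus $s<\rho$, and $Es=c/(1-s_+)<\rho$.
\end{proof}

\begin{dfn}
The \emph{spectral function} of $\rho$ is $\Theta(E)=\theta[s(\cdot,E)]$, for $E\notin(-\infty,1]$. We denote by $\cS_\Theta$ the compact set of all $\rho\in\cS$ with a given $\Theta$.
\end{dfn}

From the properties of $s$, and from $s=c/E+O(E^{-2})$, we see that
\begin{equation}\label{ASY}
\Theta-\tfrac g2E-\tfrac12\log E\ \text{ is holomorphic on }(\C\cup\{\infty\})\setminus[0,1].
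\end{equation}
This difference is real on $\R\setminus[0,1]$. Values of $\Theta$ on the real axis are always taken from above.

\begin{prop}\label{FINITE}
There are $0=a_0<a_1<\cdots<a_{2N+1}\le1$ and a real monic polynomial $P$ of degree $N+1$ such that
\[
\partial_E\Theta=\frac g2\frac P{\sqrt A},\qquad A=\prod_j(E-a_j),\qquad\sqrt A\sim E^{N+1}.
\]
On the bands $[a_{2j},a_{2j+1}]$ we have $\re\Theta=0$. On each gap $(a_{2j-1},a_{2j})$ the function $\im\Theta$ is a constant in $\pi\Z$. Moreover
\[
\Theta(0)=\frac{i\pi}2,\qquad\Theta(a_{2N+1})=0,\qquad\Theta(1)=\frac{g-\mu}2,\qquad\rho=\lim_{E\downarrow1}s .
\]
\end{prop}
\begin{proof}
The equation (\ref{R2}) is satisfied by $\psi_1/\psi_2$ if
\[
\psi'=g\begin{pmatrix}(c_--c-E)/2&c\\-E&-(c_--c-E)/2\end{pmatrix}\psi .
\]
Let $T$ be the transfer matrix of this system from $x$ to $x+1$, and set
\[
M=c(x)^{-1/2}\begin{pmatrix}0&c(x)\\-E&E\end{pmatrix}T .
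\]
This matrix is entire in $E$ and real for real $E$, and $\det M=E$. At $E=0$ the matrix $T$ is upper triangular, so $\tr M=0$ there.

Let $v$ be a solution as in (\ref{TH}). By (\ref{R1}), $(v(x),1)^t$ is an eigenvector of $M$, with the eigenvalue $\Lambda=c^{-1/2}E(1-v_+)\psi_2(x+1)/\psi_2(x)$. By (\ref{R3}),
\[
2\psi_2'/\psi_2=gE(1-v-v_+)-v'/v .
\]
Integrating and using (\ref{R1}), we obtain $\Lambda^2=Ee^{2\theta[v]}$. Therefore
\begin{equation}\label{DISC}
\cosh2\theta[v]=D(E),\qquad\text{where }D=\frac{(\tr M)^2}{2E}-1 .
\end{equation}
Thus $D=\cosh2\Theta$ is a nonconstant entire function, independent of $x$.

Let the $a_j$ be the zeros of $D^2-1$ of odd order. They lie in $[0,1]$, because $\sinh2\Theta$ is single valued elsewhere. The only zero of $D+1$ of odd order is $0$. Hence $a_0=0$, and $D(a_j)=1$ for $j\ge1$. The function
\[
(\partial_E\Theta)^2=\frac{(\partial_ED)^2}{4(D^2-1)}
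\]
is meromorphic on $\C$ and tends to $g^2/4$ at infinity. So it is rational. It has order $n-2$ at a zero of $D^2-1$ of order $n$, and even nonnegative order elsewhere. Hence its product with $A$ is the square of a polynomial, which gives the formula for $\partial_E\Theta$.

In particular $\Theta$ is continuous up to the real axis, and $\partial_E\Theta$ is real off the bands. On the bands $D^2\le1$, so $\re\Theta=0$. For $j\ge1$ we have $\Theta(a_j)\in i\pi\Z$. Since $\im\Theta$ is $0$ for $E>1$ and $\pi/2$ for $E<0$, the values at $a_{2N+1}$ and $0$ follow.

As $E\downarrow1$, the function $s$ increases to a solution $s_1\le\rho$ at $E=1$. The expression (\ref{TH}) is strictly decreasing in $v$. Hence $\theta[s_1]\ge\theta[\rho]\ge0$, and the first inequality is strict unless $s_1=\rho$. By (\ref{DISC}) it is an equality.
\end{proof}

\begin{lem}\label{GREEN}
Let $\nu$ be a state supported on $\cS_\Theta$. For $\nu$-almost every $\rho$ and all $x$, the function $G\sqrt A$ is a monic polynomial in $E$ of degree $N$.
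\end{lem}
\begin{proof}
For nonreal $E$, the numbers $s\ne s^*$ are fixed points of the M\"obius map $M$. Hence
\[
M_{21}^2(s^*-s)^2=(\tr M)^2-4E=2E(D-1),\qquad G^2=\frac{M_{21}^2}{2E^3(D-1)} .
\]
So $G^2A$ is rational, and its zeros and poles have even order. Thus $Q=G\sqrt A$ is rational and $Q\sim E^N$. Its finite poles lie in the finite set $Z=\{E\in[0,1]:D^2=1\}$, which depends only on $\Theta$.

If $Q$ has a pole at $z$, then $(E-z)G$ does not tend to $0$ as $E\to z$ vertically. The spectral measure that defines $G$ then has an atom at $z$. Let $m_z(x)$ be its mass. We have $\sum_{j\in\Z}m_z(x+j)=\dim\ker(H_x^2-z)\le2$, so $\av{m_z}=0$ by translation invariance. This proves the assertion for almost all $x$, and by continuity for all $x$.
\end{proof}

\section{B\"acklund transformations and the number of gaps}

For a solution $v$ at $E$ that nowhere equals $\rho$, we set
\begin{equation}\label{BT}
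t=\frac v\rho,\qquad\tau=Et,\qquad y=-\log(1-t),\qquad\tilde\rho=\frac{(1-v)(1-\tau)}{1-t}.
\end{equation}
In our applications either $0<t<1$ or $\im t<0$. By Lemma \ref{ALG} in the Appendix, applied with $(u,z)=(\rho,1)$, we have
\begin{equation}\label{BTID}
g\tilde\rho=g\rho_++y',\qquad\tau=\frac{1-\rho_+}{1-v_+},\qquad1-\tau=\frac{\rho_+(1-t_+)}{1-v_+}.
\end{equation}

\begin{dfn}
For $0\le\ep<1$ we set $B_\ep\rho=\tilde\rho_-$, where $E=1/\ep$ and $v=s$.
\end{dfn}

By Lemma \ref{WEYL}, $B_\ep\rho$ takes values in $(0,1)$. At $E=\infty$ we have $v=t=0$ and $\tau=1-\rho_+$, so $B_0\rho=\rho$. The map $B_\ep$ is continuous and commutes with translations. Each derivative of $B_\ep\rho(x)$ in $\ep$ is bounded uniformly in $\rho$ and $x$, for $\ep$ in a compact subset of $[0,1)$.

\begin{prop}\label{COMM}
The maps $B_\ep$ send $\cS_\Theta$ to itself and commute with each other.
\end{prop}
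\begin{proof}
Let $E>1$ and $v=s(\cdot,E)$. We use the transform $u\mapsto\tilde u$ of Lemma \ref{ALG}. Suppose that $u$ and $\tilde u$ have values in $(0,1)$. By (b) and (c) of that lemma, the expression (\ref{TH}) has the same value for $\tilde u$ as for $u$. Taking $u=\rho$, we obtain $\tilde\rho\in\cS$. By (a), its function $c$ is $\tilde c=E(1-v)v_+$.

Next take $u=s(\cdot,z)$ with $z>1$, $z\ne E$. Then $u-v$ has no zero. By (a), $\tilde u$ satisfies (\ref{R1}) at $z$ with $\tilde c$ in place of $c$. As $z\to\infty$, the function $\tilde u$ is positive and uniformly small. Two solutions of (\ref{R1}) satisfy
\[
v_1-v_2=v_1(v_1-v_2)_+/(1-v_2)_+,
\]
so they coincide if both are bounded by $1/3$. Hence $\tilde u$ is the function $s(\cdot,z)$ of the profile $\tilde\rho$, first for large $z$, and then for all $z>1$, $z\ne E$, by analyticity. In particular $\tilde\rho$ has the same spectral function as $\rho$.

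It also follows that the function $c$ of $B_{1/z}B_{1/E}\rho$ is $z(1-\tilde u)\tilde u_+$, shifted by $2$. By (d) it is symmetric in $z$ and $E$. It remains to note that an element of $\cS$ is determined by $c$. Indeed, two elements with the same $c$ solve the same scalar equation (\ref{R2}) at $E=1$. So one lies below the other, and (\ref{EL}) forces equality.
\end{proof}

In the rest of this section we fix $\Theta$ such that $\cS_\Theta$ supports a minimizing state.

\begin{prop}\label{STRESS}
There is a minimizing state $\nu$ on $\cS_\Theta$ for which
\[
\sigma(\eta):=g\int_0^1r\av{B_\eta\rho(x)\,\partial_\eta B_\eta\rho(x+r)}dr=0\qquad(0\le\eta<1).
\]
\end{prop}
\begin{proof}
The minimizing states on $\cS_\Theta$ form a compact convex set. The maps $B_\eta$ preserve it, because
\[
\partial_\eta F(B_\eta\nu)=\av{\bigl(f'(B_\eta\rho)+gJB_\eta\rho-\mu\bigr)\,\partial_\eta B_\eta\rho}=0 .
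\]
Commuting continuous affine maps of a compact convex set have a common fixed point (Markov--Kakutani). Let $\nu$ be such a point.

For every profile $\rho$ and every interval $I$ of length at least $1$, we have
\begin{equation}\label{LOW}
\int_I\cE(\rho;x)\,dx\ge|I|F_*-g .
\end{equation}
This is seen by extending $\rho|_I$ periodically.

Fix $\ep\in(0,1)$ and a large $L$. Choose $\rho$ according to $\nu$, and define
\[
\rho^L(x)=(B_\eta B_\ep^j\rho)(x)\quad\text{if }|x|=L(j+\eta/\ep),\quad j\in\Z_{\ge0},\ 0\le\eta<\ep .
\]
We call the intervals $\pm[jL,(j+1)L]$ blocks. Each $B_\ep^j\rho$ has the law $\nu$. If $x$ and $x+1$ lie in the same block, Taylor's formula in $\eta$ shows that the expectation of $\cE(\rho^L;x)$ is
\[
F_*\pm\frac\ep L\sigma(\eta)+O(L^{-2}),
\]
where $\pm$ is the sign of $x$. For the other $x$ it is $F_*+O(L^{-1})$, since the definitions match at the ends of the blocks. The errors are uniform in $j$. Hence each block contributes
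\[
LF_*\pm\int_0^\ep\sigma(\eta)\,d\eta+O(L^{-1}).
\]
We apply (\ref{LOW}) to $[0,nL]$ and to $[-nL,0]$, and let first $n\to\infty$ and then $L\to\infty$. This gives $\int_0^\ep\sigma=0$ for every $\ep$.
\end{proof}

The next proposition expresses this identity in terms of $\Theta$ alone.

\begin{prop}\label{GAP}
For every gap we have
\[
\int_{a_{2j-1}}^{a_{2j}}\frac{\re\Theta(E)}{E(1-E)}\,dE=0 .
\]
\end{prop}
\begin{proof}
Averages refer to the state of Proposition \ref{STRESS}, and $d$ denotes the differential in $E$. For a holomorphic family of solutions $v$, consider the form
\[
\omega=g^2\int_0^1r\av{\tilde\rho(x)\,d\tilde\rho(x+r)}dr
=\av{g\tilde\rho\,dy_+}-\int_0^1\av{g\tilde\rho(x)\,dy(x+r)}dr .
\]
The second expression follows from $g\,d\tilde\rho=dy'$ by integration by parts in $r$. For $v=s$ the form vanishes on $(1,\infty)$ by Proposition \ref{STRESS}. Hence it vanishes in the upper half plane.

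\emph{Step 1: continuation around the gap.}
In each of the two adjacent bands choose an interior point where $D^2<1$. Let $\Gamma$ be the circle whose diameter joins these points. The points $0$ and $1$ lie outside it. At the two chosen points $M$ is real and $(\tr M)^2<4\det M$, so its fixed points are nonreal and conjugate. The one in the lower half plane is holomorphic in a neighborhood, which by compactness can be chosen independent of $\rho$ and $x$. By (\ref{SIGN}) it equals $s$ for $\im E>0$ and $s^*$ for $\im E<0$.

Thus $s$ above and $s^*$ below form one holomorphic family $v$ on an annulus around $\Gamma$. On this annulus $\omega=0$, and
\begin{equation}\label{HALF}
\im v<0,\qquad\im t<0,\qquad\im\tau<0 .
\end{equation}

\emph{Step 2: computation of $\omega$.}
We write $\equiv$ for equality modulo forms that are exact on the annulus. Since $\rho$ does not depend on $E$, the first formula of (\ref{BTID}) and translation invariance give
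\[
\int_0^1\av{g\tilde\rho(x)\,dy(x+r)}dr\equiv\av{(y-y_-)\,dy}\equiv-\av{y\,dy_+}.
\]
The other two formulas give $dy_+=d\tau/(\tau(1-\tau))$. Therefore
\begin{equation}\label{TWO}
\omega\equiv g\av{\frac{1-v}{1-t}\,\frac{d\tau}\tau}+\av{\frac{y\,d\tau}{\tau(1-\tau)}} .
\end{equation}

In the first term we put $d\tau/\tau=dt/t+dE/E$. The part with $dt$ has the primitive $g\av{\log t-(1-\rho)\log(1-t)}$, which is single valued by (\ref{HALF}). Further,
\[
\tilde\rho=E(1-v)-(E-1)\frac{1-v}{1-t},\qquad\av{\tilde\rho}=\av\rho .
\]
Hence the first term of (\ref{TWO}) is equivalent to
\[
g\bigl(E\av{1-v}-\av\rho\bigr)\frac{dE}{E(E-1)} .
\]

For the second term we integrate along the segment from $0$ to $\tau$, and set
\[
\Psi(\tau,E)=-\int_0^\tau\log\Bigl(1-\frac\xi E\Bigr)\frac{d\xi}{\xi(1-\xi)} .
\]
By (\ref{HALF}) this is single valued. At fixed $\tau$ we have
\[
\partial_E\Psi=-\frac1E\int_0^\tau\frac{d\xi}{(E-\xi)(1-\xi)}=-\frac{\log(1-t)-\log(1-\tau)}{E(E-1)} .
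\]
The second term is $\av{d\Psi-\partial_E\Psi\,dE}$. By the last formula of (\ref{BTID}) it is equivalent to
\[
\av{\log(1-v)-\log\rho}\frac{dE}{E(E-1)} .
\]

Finally, (\ref{R1}) gives $\av{\log v}+\av{\log(1-v)}=\av{\log c}-\log E$. In these identities no multiple of $2\pi i$ appears, because of (\ref{HALF}). Comparing with the average of (\ref{TH}), we obtain
\[
\omega\equiv\Bigl(\theta[v]+\frac{gE}2-\frac12\log E+\mathrm{const}\Bigr)\frac{dE}{E(E-1)} .
\]

\emph{Step 3: the period.}
All terms except the one with $\theta[v]$ are holomorphic inside $\Gamma$. Hence $\oint_\Gamma\theta[v]\,dE/(E(1-E))=0$. In the upper half plane $\theta[v]=\Theta$, and $\re\Theta=0$ on the bands. By reflection, $\theta[v]$ extends to the disc minus the closed gap, and it equals $-\overline{\Theta(\bar E)}$ in the lower half. Its jump across the gap is $2\re\Theta$. Contracting $\Gamma$ to the gap, we obtain the assertion.
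\end{proof}

\begin{cor}\label{GENUS}
We have $N\le1$. If $N=1$, then $P$ has two distinct zeros in the gap.
\end{cor}
\begin{proof}
On a gap, $\re\Theta$ is not constant and vanishes at both ends. By Proposition \ref{GAP} it takes both signs. So it has an interior maximum and an interior minimum. Hence $2N\le\deg P=N+1$.
\end{proof}

\section{Minimizers on the line}

\begin{dfn}\label{ADM}
Let $\Theta$ satisfy (\ref{ASY}), be real on $(1,\infty)$, and be locally H\"older continuous on the closed upper half plane. Suppose that $\re\Theta=0$ on an interval $[0,\ep]$. For $0<E<1$ set
\[
\varphi(E)=\im\Theta(E),\qquad V(E)=\int_0^E\frac{\re\Theta(z)}{z(1-z)}\,dz .
\]
We call $\Theta$ \emph{admissible} if $\Theta(0)=i\pi/2$, $\Theta(1)=(g-\mu)/2$, and
\begin{equation}\label{OBST}
0\le\varphi\le\pi,\qquad\varphi=0\text{ where }V>0,\qquad\varphi=\pi\text{ where }V<0 .
\end{equation}
\end{dfn}

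\begin{prop}\label{UNIQ}
There is at most one admissible function.
\end{prop}
\begin{proof}
Let $\Theta_1$ and $\Theta_2$ be admissible. The map $\zeta=\log(E/(1-E))$ sends the upper half plane onto the strip $0<\im\zeta<\pi$, and $(0,1)$ onto $\R$. The difference $\Theta_1-\Theta_2$ decays exponentially at both ends of the strip, and it is real on the upper edge. Set $W=\int_{-\infty}^\zeta(\Theta_1-\Theta_2)\,d\zeta$. Then $\im W=0$ on the upper edge, and $\re W=V_1-V_2$ on $\R$. Green's formula on the strip gives
\[
\iint|\Theta_1-\Theta_2|^2=\oint\re W\,d\im W=\int_\R(V_1-V_2)(\varphi_1-\varphi_2)\,d\zeta .
\]
By (\ref{OBST}) we have $V_1(\varphi_1-\varphi_2)\le0$ and $V_2(\varphi_2-\varphi_1)\le0$. So $\Theta_1=\Theta_2$.
\end{proof}

\begin{exm}\label{CONST}
Let $\rho=\rho_0$. Then $c=\rho_0(1-\rho_0)$ and $2s=1-\sqrt{1-4c/E}$. There is one band $[0,4c]$, and $\Theta>0$ to its right. At $E=4c\cos^2\phi$, $0\le\phi<\pi/2$, we have $2s=1-i\tan\phi$. With $k=2\pi-2\phi$ this gives
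\[
0\le\im\Theta=\phi+gc\sin2\phi=\pi-\frac k2\Bigl(1+2gc\,\frac{\sin k}k\Bigr).
\]
Hence $\Theta$ is admissible if (\ref{STAB}) holds. On the other hand,
\[
F(\rho_0+\ep\cos kx)-F(\rho_0)=\frac{\ep^2}{4c}\Bigl(1+2gc\,\frac{\sin k}k\Bigr)+O(\ep^3).
\]
Hence $\rho_0$ is not a minimizer if (\ref{STAB}) fails.
\end{exm}

\begin{lem}\label{SYSADM}
The function $\Theta$ given by any solution of $(\ref{SYS})$ is admissible.
\end{lem}
\begin{proof}
The first equation gives (\ref{ASY}) and $\im\Theta=\pi/2$ on $(-\infty,0]$. We have $\re\Theta=0$ on both bands and $\im\Theta=\pi$ on the gap. As in Corollary \ref{GENUS}, both zeros of $P$ lie in the gap. So $\varphi$ is monotone on each band. It goes from $\pi/2$ to $\pi$ on $[0,a_1]$, and from $\pi$ to $0$ on $[a_2,a_3]$.

On the gap $\sqrt A<0$. Hence $\re\Theta$ decreases, increases and decreases again, and it changes sign once, from negative to positive. With the last equation of (\ref{SYS}), this shows that $V\le0$ on the gap and $V=0$ on the bands. On $(a_3,1)$ we have $\Theta>0$, so $\varphi=0$ and $V>0$.
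\end{proof}

\begin{prop}\label{ERG}
Let $\nu$ be an ergodic minimizing state. Then either $\nu$ is the constant $\rho_0$, or $\nu$ is the periodic profile $(\ref{WAVE})$ for a solution of $(\ref{SYS})$. In the second case $(\ref{PER})$ holds, and the profile takes each value at most twice in a period.
\end{prop}
\begin{proof}
By Lemma \ref{SUPP} and ergodicity, $\nu$ is supported on one $\cS_\Theta$. By Corollary \ref{GENUS}, $N\le1$. Let $\rho$ be as in Lemma \ref{GREEN}. Note that $G=E^{-1}+(c+c_-)E^{-2}+\cdots$.

\emph{Case $N=0$.}
Here $G=1/\sqrt A$, so $c+c_-$ is constant. Then $c_+=c_-$, and $c$ is constant by (\ref{VOL}). Hence $s$ and $\rho$ are constant, and $\rho=\rho_0$.

\emph{Case $N=1$.}
Here $G=(E-\gamma)/\sqrt A$, where $\gamma=\frac12(a_1+a_2+a_3)-c-c_-$. We have $\im G\le0$ on both bands, so $a_1\le\gamma\le a_2$. Subtracting the equations (\ref{R2}) for $s^*$ and $s$, and using $s^*-s=\sqrt A/(E(E-\gamma))$, we obtain
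\[
E(s+s^*-1)=c-c_-+\frac{\gamma'}{g(E-\gamma)} .
\]
For $E<0$, the quantity $-1/G$ is the sum of the positive terms $-E$, $Es$ and $E(1-s^*)$. It tends to $0$ as $E\uparrow0$, and so does each term. Hence $c-c_-=q$, where $q=\gamma'/(g\gamma)$. It follows that
\begin{equation}\label{SFORM}
2s-1=\frac{q-\sqrt A/E}{E-\gamma}.
\end{equation}
In terms of $u=2s-1$, the equation (\ref{R2}) reads
\[
u'/g=c+c_--qu-\tfrac12E(1-u^2).
\]
Set $C(E)=A(E)/E$. We substitute (\ref{SFORM}) and take the part that is rational in $E$. The coefficients of $(E-\gamma)^{-2}$ and $(E-\gamma)^{-1}$ give
\[
\gamma q^2=C(\gamma),\qquad2q'=g\bigl(C'(\gamma)-q^2\bigr).
\]
These are the two equations for $\gamma$ in (\ref{WAVE}). So $\gamma$ is nonconstant, with the least period $p$. Letting $E\downarrow1$ in (\ref{SFORM}), we see that $\rho$ is given by (\ref{WAVE}). Its least period is also $p$, since $\gamma$ is expressed by $\rho$.

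If $2\rho(x)-1=b$, then $\gamma(x)$ is a root of
\[
E\bigl(\sqrt{A(1)}+b(1-E)\bigr)^2-C(E).
\]
This polynomial has degree at most $3$, is nonzero at $0$, and vanishes at $1$. So it has at most two roots in $[a_1,a_2]$. Each of them determines $\gamma'(x)$ by (\ref{WAVE}), and hence $x$ modulo $p$.

Next we bound the period. Write $\rho=\sum_n\hat\rho_ne^{inkx}$ with $k=2\pi/p$. Then
\[
F(\nu)=\av{f(\rho)}-\mu\hat\rho_0+g\hat\rho_0^2+\frac gk\sum_{n\ne0}|\hat\rho_n|^2\frac{\sin nk}n .
\]
The last sum is negative, since otherwise the constant $\hat\rho_0$ has a smaller free energy. In particular $p\ne1,2$. If $k>2\pi$, we dilate the profile so that $k$ becomes $k-2\pi$. This changes only the factor $g/k$, and it lowers $F$. Therefore $p>1$.

It remains to find the integer $m=\pi^{-1}\im\Theta$ on the gap. We average (\ref{TH}) and use (\ref{SFORM}). The term with $q$ is the derivative of a periodic function, so
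\[
\Theta=\frac12\av{\log\frac{1-s}s}+\frac g2\sqrt A\av{\frac1{E-\gamma}} .
\]
The imaginary part of the first term lies in $[0,\pi/2]$. The distribution of $\gamma$ has the density $2/(pg|A|^{1/2})$, and $\sqrt A<0$ on the gap. Hence the second term has imaginary part $\pi/p$ there. Thus $1/p\le m\le1/p+1/2$. Since $p>1$, we obtain $m=1$ and $p\le2$, hence $p<2$. The other equations of (\ref{SYS}) are contained in (\ref{ASY}) and in Propositions \ref{FINITE} and \ref{GAP}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{MAIN}
For all $g>0$ and $\mu\in\R$ there is exactly one minimizing state, and it is a periodic profile $w$. If $(\ref{STAB})$ holds, then $w=\rho_0$. If $(\ref{STAB})$ fails and $\mu\le g$, then $(\ref{SYS})$ has exactly one solution, and $w$ is given by $(\ref{WAVE})$ and $(\ref{PER})$. For $\mu>g$, the profile $1-w$ is the minimizer for $2g-\mu$.
\end{thm}
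\begin{proof}
Let $\mu\le g$. By Proposition \ref{ERG}, Example \ref{CONST} and Lemma \ref{SYSADM}, the spectral function of every ergodic minimizing state is admissible. By Proposition \ref{UNIQ} it is the same for all of them. It determines $A$, and hence the state. Almost all ergodic components of a minimizing state are minimizing, so the minimizing state is unique.

If (\ref{STAB}) holds, the admissible function is that of Example \ref{CONST}. Then $N=0$ and $w=\rho_0$. If (\ref{STAB}) fails, $\rho_0$ is not a minimizer, and we are in the second case of Proposition \ref{ERG}. The solution of (\ref{SYS}) is unique by Lemma \ref{SYSADM} and Proposition \ref{UNIQ}. The case $\mu>g$ follows by the symmetry $\rho\mapsto1-\rho$.
\end{proof}

\begin{cor}\label{CONT}
{\rm(i)} The minimizing state is continuous in $(g,\mu)$, and $F_*$ is of class $C^1$. The amplitude of $w$ tends to $0$ at the critical curve.

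{\rm(ii)} For each $b\in(0,1)$, the functional $F$ has exactly one minimizer under the constraint $\av\rho=b$, and it is one of the profiles $w$.

{\rm(iii)} If $\int_0^L\cE(\rho_L;x)\,dx=LF_*+o(L)$, then the law of $\rho_L(\cdot+x)$, with $x$ uniform in $[0,L]$, converges to the minimizing state.
\end{cor}
\begin{proof}
By lower semicontinuity, a limit of minimizing states for convergent parameters is minimizing. So uniqueness implies continuity. The function $F_*$ is concave, and the averages of the coefficients of $g$ and $\mu$ in (\ref{DENS}) form a continuous supergradient. Hence $F_*$ is $C^1$. For bounded parameters the profiles $w$ are uniformly Lipschitz and have periods less than $2$, so the amplitude is continuous as well. This proves (i).

By (\ref{EL}), $\av w$ tends to $0$ and $1$ as $\mu\to-\infty$ and $\mu\to+\infty$. So it equals $b$ for some $\mu$, and (ii) follows. In (iii), every limit point is a minimizing state.
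\end{proof}

\section{Stripes and Gibbs measures}

States on $\R^d$ are defined as for $d=1$. We set
\[
F_d(\lambda)=\av{f(\rho)-\mu\rho+\frac gd\sum_{i=1}^d\rho(x)\int_0^1\rho(x+re_i)\,dr}.
\]
Let $\lambda_i$ be the law of $r\mapsto\rho(x+re_i)$, where $x$ is uniform in the unit cube. It is a state on $\R$, and
\begin{equation}\label{SLICE}
F_d(\lambda)=\frac1d\sum_iF(\lambda_i)\ge F_* .
\end{equation}

\begin{thm}\label{STR}
The minimum of $F_d$ is $F_*$. The minimizing states are exactly the mixtures of the states $(\ref{STRIPE})$.
\end{thm}
\begin{proof}
The minimizing state on $\R$ is unique, hence invariant under reflection. So the states (\ref{STRIPE}) give equality in (\ref{SLICE}).

Conversely, let $\lambda$ give equality. Almost surely, the restriction of $\rho$ to almost every line parallel to an axis is a translate of $w$. Thus $\rho$ has bounded weak derivatives. Its Lipschitz representative has the same property on every such line. If $w$ is constant, the proof is complete.

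Otherwise $\rho(x)=w(x_1+\chi(x_2,\ldots,x_d))$, with $\chi$ continuous and valued in $\R/p\Z$. Regard $\chi$ as a function of one variable $x_j$. For every $x_1$, the function $w(x_1+\chi(\cdot))$ is a translate of $w$. Hence $\chi$ has the period $p$. By Proposition \ref{ERG}, $w$ has one maximum and one minimum in a period, and it is strictly monotone between them. The uniqueness of the maximum shows that $\chi$ is injective on $\R/p\Z$. Every proper open arc is a translate of a superlevel set of $w$, so its preimage under $\chi$ has the same length. Therefore $\chi=\pm x_j+\mathrm{const}$. By continuity the sign does not depend on the other variables. Given the signs, the phase is uniform by translation invariance.
\end{proof}

For $d\ge2$ the interaction in $F_d$ is not weakly continuous, and we need the following lemma. We write $\|u\|^2=\av{u^2}$.

\begin{lem}\label{LIMIT}
If $\lambda^{(n)}\to\lambda$ and $F_d(\lambda^{(n)})\to F_*$, then $\lambda$ is minimizing.
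\end{lem}
\begin{proof}
By (\ref{SLICE}) and Theorem \ref{MAIN}, each $\lambda_i^{(n)}$ converges to $w$, and $\av{f(\rho)}$ converges to $\av{f(w)}$. Both $f(t)-2t^2$ and $2t^2$ are convex, so their averages are lower semicontinuous. Hence $\av{\rho^2}\to\av{w^2}$.

Let $K_i$ be the average over a segment of length $\eta$ in the direction $e_i$. The quantity $\|\rho-K_i\rho\|^2-\av{\rho^2}$ is a continuous function of the $i$-th line state. So $\lim_n\|\rho-K_i\rho\|=O(\eta)$, and
\[
\limsup_n\|\rho-K_1\cdots K_d\rho\|=O(\eta).
\]
The interaction evaluated on $K_1\cdots K_d\rho$ is weakly continuous. Letting $\eta\to0$, we see that the interaction of $\lambda^{(n)}$ converges to that of $\lambda$. The rest of $F_d$ is lower semicontinuous.
\end{proof}

Let $\mathbb P_R$ be a translation invariant Gibbs measure of (\ref{HAM}). Divide $\Z^d$ into cubes of side $\ell=\lfloor\sqrt R\rfloor$, and let $\Pi$ denote averaging over each cube. Let $U$ be uniform in $[0,\ell)^d$ and independent of $n$. The law of the profile $x\mapsto(\Pi n)_{\lfloor Rx+U\rfloor}$ is a state, which we denote by $\lambda^{(R)}$.

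\begin{thm}
Every limit point of $\lambda^{(R)}$ as $R\to\infty$ is a mixture of the states $(\ref{STRIPE})$. For $d=1$, the states $\lambda^{(R)}$ converge to $w$.
\end{thm}
\begin{proof}
We use the variational principle \cite[Chapter 15]{G}: the measure $\mathbb P_R$ minimizes the mean of $\beta\mathcal H$ per site minus the entropy per site, among translation invariant measures. Let $F^{(R)}$ be this minimum. Independent variables with the means $w(\alpha+(z_1+\cdots+z_d)/R)$, with $\alpha$ uniform, show that $F^{(R)}\le F_*+o(1)$.

Let $\Pi_i$ be the averaging over the rows of each cube in the direction $e_i$. These are commuting orthogonal projections, and $\Pi=\Pi_1\cdots\Pi_d$. Let $\bar n_z$ be the conditional expectation of $n_z$, given all row averages in the cube of $z$. Then $\Pi_i\bar n=\Pi_in$. The row averages of a cube have entropy at most $d\ell^{d-1}\log(\ell+1)$. By subadditivity, the entropy per site is therefore at most $-\av{f(\bar n)}+o(1)$. Since $f''\ge4$,
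\[
\av{f(\bar n)}\ge\av{f(\Pi_in)}+2\|\bar n-\Pi_i\bar n\|^2 .
\]
Let $\nu_i$ be the state on $\R$ given by the rescaled field $\Pi_in$ along the direction $e_i$. The interaction of $n$ in this direction is $1/d$ times the interaction of $\nu_i$, up to $O(\ell/R)$. Hence
\[
F^{(R)}\ge\frac1d\sum_i\bigl(F(\nu_i)+2\|\bar n-\Pi_i\bar n\|^2\bigr)-o(1).
\]
It follows that $F(\nu_i)\to F_*$, and that
\[
\|\Pi n-\Pi_in\|\le\sum_j\|\bar n-\Pi_j\bar n\|\to0 .
\]
Therefore $F_d(\lambda^{(R)})\to F_*$. The assertion follows from Lemma \ref{LIMIT} and Theorem \ref{STR}.
\end{proof}

\section{Appendix}

We verify the identities that were used in Section 3.

\begin{lem}\label{ALG}
Let $u$ and $v$ be solutions at $z$ and $E$, and suppose that $\delta=u-v$ has no zero. Set
\[
\tilde u=\frac{(1-v)(zu-Ev)}{z\delta},\qquad Y=\frac u\delta .
\]
Then $zu-Ev=zu\delta_+/(1-v_+)$, and the following hold.
\begin{enumerate}
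\item[(a)] $z\tilde u(1-\tilde u_+)=E(1-v)v_+$.
\item[(b)] $Y'/Y=gz(\tilde u-u_+)$.
\item[(c)] $\dfrac{1-\tilde u}{\tilde u}=\dfrac{1-u_+}{u_+}\,\dfrac{Y_+}{Y_-}$.
\item[(d)] $z(1-\tilde u)\tilde u_+$ is unchanged when $(u,z)$ and $(v,E)$ are interchanged.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{R1}),
\begin{align*}
zu-Ev&=\frac c{1-u_+}-\frac c{1-v_+}=\frac{zu\delta_+}{1-v_+},\\
E(1-v)-z(1-u)&=\frac{c_-}{v_-}-\frac{c_-}{u_-}=\frac{z(1-u)\delta_-}{v_-}.
\end{align*}
The definition gives $z\delta(1-\tilde u)=v\bigl(E(1-v)-z(1-u)\bigr)$. Therefore
\begin{equation}\label{PROD}
\tilde u=u\,\frac{\delta_+}\delta\,\frac{1-v}{1-v_+},\qquad
1-\tilde u=(1-u)\,\frac{\delta_-}\delta\,\frac v{v_-}.
\end{equation}
The assertion (a) follows from (\ref{PROD}) and $zu(1-u_+)=Ev(1-v_+)$. The assertion (c) follows from (\ref{PROD}) and
\[
\frac{v(1-v_+)}{v_-(1-v)}=\frac c{c_-}=\frac{u(1-u_+)}{u_-(1-u)} .
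\]
By (\ref{R2}) and the definition of $\tilde u$,
\[
\frac{\delta'}{g\delta}=c_--c-\frac{zu(1-u)-Ev(1-v)}\delta=c_--c-z(\tilde u-u).
\]
Subtracting this from $u'/(gu)=c_--c+z(u-u_+)$, we obtain (b). Finally, (\ref{PROD}) and (\ref{R1}) give
\[
z(1-\tilde u)\tilde u_+=z(1-u)u_+\cdot E(1-v)v_+\cdot\frac c{c_-c_+}\cdot\frac{\delta_-\delta_{++}}{\delta\,\delta_+},
\]
where $\delta_{++}(x)=\delta(x+2)$. This proves (d).
\end{proof}

\end{document}
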